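\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\sn}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypotheses}
\numberwithin{equation}{section}

\begin{document}

\title{Secant Varieties and the Second Flip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short construction of Vermeire's two secant flips for a smooth variety of any dimension. Both come from one computation of a normal bundle, and two of the original hypotheses are not needed. We also show that one clause of the original theorem is false as stated: the target of the second contraction must in general be normalized. When the ideal of the secant variety is linearly presented, no correction is required.
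\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a new proof of the main theorem of P.~Vermeire's paper \cite[5.17]{V2}, and we correct one clause of its statement. The theorem starts from the blow up of $\P^n$ along a smooth variety $X$. It flips first the secant lines to $X$ and then the $3$-secant planes, assuming that the equations of $X$ and of $\Sec X$ have enough linear syzygies.

For curves, this picture goes back to A.~Bertram \cite{B}, who blew up the secant varieties in turn, and to M.~Thaddeus \cite{T}, who obtained the flips from moduli of pairs. C.~Martinez \cite{M} treats Veronese surfaces by wall crossing. In arbitrary dimension the first flip is built in \cite{V1}, and the only construction of the second that we know is that of \cite{V2}. It classifies the fibers of the second contraction case by case, and uses one vanishing theorem to control them and another to produce the flipped space.

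We reverse the order and write down the center of the second flip at the outset: its fiber over a scheme $Z$ of length three is the target plane of the net of conics through $Z$. The normal bundle of either center is then read off from the constant vector fields on $\P^n$. Non-curvilinear schemes occur in codimension four, so they play no part in this computation, nor in finding how the centers meet. Apart from basic facts about Hilbert schemes and morphisms, the construction quotes only the Fujiki--Nakano contraction criterion. The hypotheses $H^1(X,L\otimes\mathscr I_p^3)=0$ and $\Sec^2X=\Sec^1_3(\Sec X)$ of \cite{V2} are not used.

The correction is the following. In \cite{V2} the second contraction is given by a system of cubics that defines $\Sec X$ and satisfies condition $(K_3)$, and it is claimed to be an embedding off the center. This can fail, even for a rational normal curve. We therefore take the target to be the \emph{normalization} of the image, which amounts to using large multiples of the same line bundle. With this one change the whole theorem holds (Theorem~\ref{main}). We also prove it with no change whenever the linear syzygies generate all syzygies of the cubics at the points of $\Sec X\setminus X$. For the complete system of cubics, this covers curves of degree at least $2g+5$ \cite{ENP1} and all sufficiently positive embeddings \cite{CLPS},\cite{L}. One point is left open: we do not know whether, outside this case, normalization is ever needed for the complete system.

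Section~\ref{review} reproves what we need from \cite{V1}. Section~\ref{cubics} contains two lemmas on the cubics. We construct a general flip in Section~\ref{general} and apply it to the $3$-secant planes in Section~\ref{second}. The counterexample, on which nothing else depends, is in Section~\ref{example}.

\medskip
\noindent{\bf Notation:} The ground field is $\C$, and $\P(W)$ parametrizes rank one quotients of $W$. Fibers and intersections are scheme theoretic unless we say otherwise. We write $\sn Z$ for the span of $Z$. As in \cite{V2}, an embedding is \emph{$k$-very ample} if each subscheme of length $k$ spans a $\P^{k-1}$. The first order neighborhood of $p$ in $X$ is written $2p$, and $T_pX=\sn{2p}$.

Let $r=\dim X$. For $d\le 3$ the Hilbert scheme $\H^dX$ is smooth and irreducible of dimension $dr$, and $\Sec^{d-1}X$ is the union of the spans of its members. A scheme of length three is either curvilinear or contained in some $2p$; those of the second kind form a locus of codimension four, empty if $r=1$. The nested Hilbert schemes $Z_{1,2}\cong\Bl_\Delta(X\times X)$ and $Z_{2,3}\subset\H^2X\times\H^3X$ are smooth \cite{C}.

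\section{Condition $(K_d)$ and the Geometry of Secant Lines}\label{review}

Let $W$ be a space of forms of degree $d$ that defines $S\subset\P^n$ as a scheme. The pair $(S,W)$ satisfies \emph{condition $(K_d)$} if the Koszul relations among these forms lie in the module generated by their linear syzygies. The following hypotheses, all among those of \cite[5.17]{V2}, are in force throughout.

\begin{hyp}\label{hyp}
$X\subset\P^n$ is smooth, irreducible and nondegenerate of dimension $r\geq1$, with $n\ge 3r+4$, and:
\begin{enumerate}
\item[(a)] The embedding is $(r+5)$-very ample.
\item[(b)] $(X,W_1)$ satisfies $(K_2)$ and $(\Sec X,W_2)$ satisfies $(K_3)$.
\item[(c)] For each $p\in X$, the closure $X_p\subset\P^m$, $m=n-r-1$, of the projection of $X$ from $T_pX$ is projectively normal and satisfies $(K_2)$ for some space of quadrics.
\end{enumerate}
\end{hyp}

Write $\varphi_i:\P^n\dashrightarrow\P(W_i)$ for the associated maps, $\varphi_0$ for the identity, and $\B_{(i,j,\dots)}$ for the closure of the image of $(\varphi_i,\varphi_j,\dots)$. Thus $M_1=\B_{(0,1)}$ is the blow up of $\P^n$ along $X$. Let $H$ be the hyperplane class, $E$ the exceptional divisor, and
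$$D_k=(k+1)H-kE.$$

By (a), $X$ contains no line or conic. If $Z\subset X$ has length between $2$ and $r+3$, then (a) also gives $\sn Y\cap\sn Z=\sn{Y\cap Z}$ for all $Y\in\H^2X$, and
\begin{equation}\label{spans}
X\cap\sn Z=Z\ \text{ as schemes},\qquad
\Sec X\cap\sn Z=\bigcup_{Y\in\H^2Z}\sn Y\ \text{ as sets}.
\end{equation}

The rest of this section is essentially contained in \cite[\S\S2--3]{V1} and \cite[5.3]{V2}; the use of syzygies goes back to \cite{HKS}. Given $(S,W)$, each linear syzygy $\sum\ell_i\otimes G_i$ yields an equation $\sum\ell_i(x)a(G_i)=0$ on $\P^n\times\P(W)$. These equations hold on $\Bl_S\P^n$, the closure of the graph. For fixed $a$ they define a linear space $\Lambda_a\subset\P^n$, which therefore contains the fiber of $\Bl_S\P^n$ over $a$.

\begin{lemma}\label{linear}
If $(S,W)$ satisfies $(K_d)$, then $W$ restricts to $\Lambda_a$ with rank at most one. If moreover $\Lambda_a\not\subset S$, then the fiber over $a$ equals $\Lambda_a$.
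\end{lemma}

\begin{proof}
Applying $a$ to a Koszul relation shows that $a(G)G'-a(G')G$ vanishes on $\Lambda_a$ for all $G,G'\in W$. So $\ker a$ vanishes on $\Lambda_a$, and $\Lambda_a\setminus S$ maps to $a$.
\end{proof}

\begin{lemma}\label{quadrics}
Let $S$ be smooth and irreducible and contain no line, and let $(S,W)$ satisfy $(K_2)$. Each nonempty fiber of $\Bl_S\P^n\to\P(W)$ is a reduced point, or a line or plane that meets $S$ in a quadric. There is a morphism $\psi:\H^2S\to\P(W)$ such that the positive dimensional fibers are swept out by the lines $\sn Y\times\{\psi(Y)\}$. Their union is the proper transform of $\Sec S$.
\end{lemma}

\begin{proof}
If $\dim\Lambda_a>0$, then $\Lambda_a\not\subset S$, so $\Lambda_a$ is the fiber and meets $S$ in a quadric. This quadric contains no line, so $\dim\Lambda_a\le2$. Every line in $\Lambda_a$ is a secant line. Conversely, $W$ restricts with rank exactly one to each secant line, and this defines $\psi$. The last claim holds because $\H^2S$ is irreducible.
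\end{proof}

We apply this to $(X,W_1)$, obtaining $\wt\varphi_1^+:M_1\to\P(W_1)$ and $\psi_1$. Let $\P(\E_1)\subset\P^n\times\H^2X$ be the family of secant lines.

\begin{prop}\label{first}
The maps $\psi_1$ and $1\times\psi_1:\P(\E_1)\to M_1$ are closed embeddings, and $E\cap\P(\E_1)=Z_{1,2}$. The fiber $\P^m$ of $E$ over $p$ meets $\P(\E_1)$ transversally in $X_p\cong\Bl_pX$. The hyperplane class of $X_p$ is $H-2E_p$, where $E_p$ is the exceptional divisor, and $X_p$ contains no line.
\end{prop}

\begin{proof}
As $X$ contains no conic, $\Lambda_a=\sn Y$ for $a=\psi_1(Y)$. The family parametrized by the scheme $\psi_1^{-1}(a)$ lies in $X\cap\Lambda_a=Y$, so this fiber is a reduced point. Hence both maps are closed embeddings. By \eqref{spans}, $E$ cuts out the universal subscheme $Z_{1,2}$ on $\P(\E_1)$. This is smooth over $X$ with fiber $\Bl_pX$, and the line $\sn{p,q}$ meets $\P^m$ at the projection of $q$. So the intersection with $\P^m$ is $X_p$, and it is smooth of the expected dimension.

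The hyperplane class is as stated because $X\cap T_pX=2p$. Curves in $E_p$ thus have even degree. Any other line in $X_p$ would give three points of $X$ that span with $2p$ only a $\P^{r+2}$, contrary to (a).
\end{proof}

We identify $\H^2X$ with its image in $\P(W_1)$. As a set, its preimage in $M_1$ is $\P(\E_1)$.

\section{Cubic Equations of the Secant Variety}\label{cubics}

Regard $C\in W_2$ as a symmetric trilinear form. Since $C$ vanishes on secant lines, $C(p,p,q)=0$ for $p,q\in X$, and so $C(p,p,v)=0$ for every $v$. Let $P(t)$ be an arc in the cone over $X$ with $P(0)=p$ and tangent direction $\tau=P'(0)$. Differentiating $C(P,P,v)=0$ gives
\begin{equation}\label{taylor}
C(p,\tau,v)=0,\qquad C(\tau,\tau,v)=-C(p,P''(0),v).
\end{equation}
Here $P''(0)$ projects to the point $\bar\tau\in E_p\subset X_p$ determined by $\tau$. Thus $C$ is singular at $p$, and its quadratic term is, up to a constant, a quadric $Q_C=C(p,\cdot,\cdot)$ on $\P^m$. This quadric vanishes on $X_p$.

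The next proof is the formal functions argument of B.~Ullery \cite{U}; see also \cite[\S3]{ENP2} for curves.

\begin{lemma}\label{cone}
Every quadric $Q$ containing $X_p$ equals $Q_C$ for some $C\in W_2$.
\end{lemma}

\begin{proof}
Choose formal coordinates $t_1,\dots,t_r,u_0,\dots,u_m$ at $p$ with $X=\{u=0\}$. The fiber of $\P(\E_1)\to\P^n$ over $p$ is $X_p$. By Proposition~\ref{first} its ideal $J$ is generated by the $t_i$ and a local equation of $E$, so $J/J^2=\O_{X_p}^r\oplus\O_{X_p}(1)$. By projective normality, pullback gives a surjection
$$\C[t,u]\longrightarrow\bigoplus_kH^0(J^k/J^{k+1})=\C[t]\otimes\bigoplus_jH^0(\O_{X_p}(j)).$$
It kills $Q(u)$. Correcting $Q(u)$ successively by forms of degrees $3,4,\dots$, we obtain a power series whose pullback vanishes modulo every $J^k$. By the theorem on formal functions, this series lies in the completed ideal of $\Sec X$. That ideal is generated by the cubics in $W_2$, all singular at $p$. Now compare quadratic terms.
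\end{proof}

From now on $\Lambda_a$ refers to the pair $(\Sec X,W_2)$.

\begin{lemma}\label{small}
For every $a\in\P(W_2)$, the scheme $X\cap\Lambda_a$ has length at most three or is contained in some $2p$. In particular it is finite.
\end{lemma}

\begin{proof}
Suppose not. Then it has a subscheme $Z$, of length between $4$ and $r+3$, that lies in no $2p$. Indeed, start from two distinct points or from a subscheme of length at most $r+2$ with $\mathfrak m^2\neq0$, and enlarge to length $4$ if necessary.

By \eqref{spans}, the set $\Sec X\cap\sn Z$ is the union of the spaces $\sn{Z\cap 2p}$ and the lines joining distinct points of $Z$. These are proper subspaces of $\sn Z$, so by Lemma~\ref{linear} the scheme $\Sec X\cap\sn Z$ is a cubic hypersurface, of dimension at least two. Hence some $T=\sn{Z\cap2p}$ is a hyperplane in $\sn Z$. A second point $q$ of $Z$ would be reduced, and the line $\sn{p,q}$ would be a component of the hypersurface. So there is none, and the hypersurface is $3T$.

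Take $v\in\sn Z\setminus T$. Then $v\notin\Sec X$, so $v$ projects to a point $\bar v\in\P^m$. For $C\in W_2$ and $\tau\in T$ we have $C(p,v,v)=C(\tau,\tau,v)=0$. By \eqref{taylor}, $Q_C(\bar v,\bar v)=Q_C(\bar\tau,\bar v)=0$. Since $\dim T\ge2$, we may choose $\bar\tau\ne\bar v$. The line through these two points lies on every $Q_C$, hence on $X_p$ by Lemma~\ref{cone}. This contradicts Proposition~\ref{first}.
\end{proof}

\section{The General Flip}\label{general}

We use the criterion of Fujiki and Nakano \cite{N},\cite{FN}: \emph{if a smooth divisor $\Delta$ in a complex manifold is a projective bundle over a manifold $B$, and $\O(\Delta)$ restricts to $\O(-1)$ on its fibers, then the ambient manifold is the blow up of a complex manifold along $B$, with exceptional divisor $\Delta\to B$.}

Let $M$ be a smooth projective variety, isomorphic to $M_1$ in codimension one, such that $M\setminus E$ is thereby identified with an open subset of $\P^n$. Let $k\in\{1,2\}$, and let $f:M\to\P^s$ be a morphism with $f^*\O(1)=\O(D_k)$.

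\begin{prop}\label{flip}
Suppose a $\P^k$-bundle $\pi:\P(\E)\to\H^{k+1}X$ is embedded in $M$ so that:
\begin{enumerate}
\item[(i)] $D_{k-1}$ restricts to $\O_{\P(\E)}(1)$, and $f$ restricts to $\pi$ followed by a closed embedding;
\item[(ii)] the fiber over a curvilinear scheme is not contained in $E$;
\item[(iii)] every curve contracted by $f$ lies in $\P(\E)$.
\end{enumerate}
Then the conormal bundle of $\P(\E)$ is $\pi^*\F(1)$ for a vector bundle $\F$. The blow up of $M$ along $\P(\E)$ is also the blow up of a smooth projective variety $M'$ along $\P(\F)$, with the same exceptional divisor $\P(\E)\times_{\H^{k+1}X}\P(\F)$. The map $f$ induces a morphism $M'\to\P^s$ that restricts to the projection $\P(\F)\to\H^{k+1}X$, and $D_{k+1}$ restricts to $\O(1)$ on the fibers of this projection.
\end{prop}

The first paragraph of the proof adapts the computation for secant lines in \cite[\S4]{V1}. The last is the usual construction of a standard flip; compare \cite[\S2]{S}.

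\begin{proof}
Let $N$ be the normal bundle, of rank $c=n-(k+1)r-k\ge2$, and put $G=N(E-H)$. On a line in a fiber of $\pi$, the classes $D_{k-1}$ and $D_k$ have degrees $1$ and $0$, so $H$ and $E$ have degrees $k$ and $k+1$. As $-K_M=(n+1)H-(n-r-1)E$, adjunction shows that $G$ has degree
$$k(n+1)-(k+1)(n-r-1)-(k+1)+c=0.$$
Constant vectors give sections of $T_{\P^n}(-H)$ that generate it. They acquire at most simple poles along $E$, so they give sections of $T_M(E-H)$ that generate it off $E$. On a fiber not contained in $E$, some $c$ of them are generically independent in $G$. Their determinant is a nonzero section of a trivial line bundle, so $G$ is trivial on this fiber. Thus, for any local section $\sigma$ of $\pi$, we have $G\cong\pi^*\sigma^*G$ over the curvilinear locus. By Hartogs' theorem the isomorphism extends across the complement. So $G$ is trivial on every fiber, and $N^*=\pi^*\F(1)$.

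The exceptional divisor $\Delta$ is now the stated fiber product, and $\O_\Delta(\Delta)=\O(-1,-1)$. The criterion contracts $\Delta$ to $\P(\F)$ in a compact manifold $M'$, and $f$ descends to $M'$. The class $D_{k-1}+\Delta$ restricts to $\O(0,-1)$ on $\Delta$. It therefore descends to $M'$, where it is $D_{k-1}$, and has degree $-1$ on the fibers of $\P(\F)$. By (iii), a fiber of $M'\to\P^s$ consists of finitely many points and at most one fiber of $\P(\F)$. So $-D_{k-1}$ is relatively ample, and $M'$ is projective. Finally, $D_{k+1}=2D_k-D_{k-1}$.
\end{proof}

By Section~\ref{review}, this applies to $\P(\E_1)\subset M_1$. We obtain the first flip
$$M_1\longleftarrow\wt M_2\xrightarrow{\ h_1\ }M_2\supset\P(\F_1)$$
and a morphism $g=\wt\varphi_1^-:M_2\to\P(W_1)$. On $\wt M_2$, write $E_1$ for the pullback of $E$ and $E_2$ for the new exceptional divisor. By transversality, the fiber of $\wt M_2$ over $p\in X$ is $F_p=\Bl_{X_p}\P^m$. The nontrivial fibers of $h_1$ map isomorphically to secant lines, so they all meet $E_1$. Hence on $M_2$ we have $E=h_1(E_1)\supset\P(\F_1)$ and $M_2\setminus E=\P^n\setminus\Sec X$. Note also that every length two subscheme of $M_2$ lifts to $\wt M_2$, because germs of smooth curves do.

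\begin{prop}\label{graph}
The cubics $W_2$ define a morphism $f:M_2\to\P(W_2)$ with $f^*\O(1)=\O(D_2)$. The fibers of $fh_1$ on $F_p$ are those given by Lemma~\ref{quadrics} for $X_p\subset\P^m$. Moreover $\wt M_2=\B_{(0,1,2)}$ and $M_2=\B_{(1,2)}$.
\end{prop}

\begin{proof}
The cubics give sections of $\O(3H-2E_1-E_2)$, which generate it off $E_1$ because they define $\Sec X$. By Lemma~\ref{cone} they restrict on $F_p$ to the system of all quadrics through $X_p$. This contains a system satisfying $(K_2)$, and it contracts the lines and planes which that subsystem contracts. So it is free and has the same fibers. It follows that $\wt M_2$ is the blow up of $M_1$ along the base ideal of $W_2$, which is $\B_{(0,1,2)}$.

The line bundle has degree $3-4+1=0$ on the fibers of $h_1$, so the morphism descends to $M_2$. A length two subscheme contracted by $g$ lifts into the preimage of a line $\sn Y\times\{\psi_1(Y)\}\subset M_1$, so it lies in a fiber of $\P(\F_1)$. On such a fiber $f$ is given by a free system of degree one, hence is an embedding. Thus $(g,f)$ embeds $M_2$.
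\end{proof}

\section{The Second Flip}\label{second}

\begin{thm}\label{center}
The proper transform of $\Sec^2X$ in $M_2$ is a $\P^2$-bundle $\P(\E_2)$ over $\H^3X$, and it satisfies conditions {\rm(i)--(iii)} of Proposition~\ref{flip} for $f$.
\end{thm}

\begin{proof}
{\bf Step 1:} \emph{The bundle.} For $Z\in\H^3X$, the conics in $\sn Z$ containing $Z$ form a vector space of dimension three. These spaces are the fibers of a bundle $\E_2$. The quadrics $W_1$ cut out $Z$ in $\sn Z$, which two conics cannot do, so $W_1\otimes\O\to\E_2$ is onto. Hence $\P(\E_2)\subset\P(W_1)\times\H^3X$ is a family of planes $\Pi_Z$. The plane $\Pi_Z$ contains $\varphi_1(x)$ for $x\in\sn Z\setminus Z$, and $\psi_1(Y)$ for $Y\subset Z$. For reduced $Z$ the points $\varphi_1(x)$ are dense in it, so every $\Pi_Z$ lies in $\B_{(1)}$.

We claim that no $\Pi_Z$ lies in $\H^2X$. If $Z$ is curvilinear, then \eqref{spans} provides a point $x\in\sn Z\setminus\Sec X$, and $\varphi_1(x)\notin\H^2X$. If $Z\subset2p$, the subschemes $Y\subset Z$ form a line in $E_p$. This is a conic in $\P^m$, spanning a plane $\Pi_Z'$. Now $\wt\varphi_1^+$ embeds $\P^m$ linearly and takes the conic into $\Pi_Z$, so it takes $\Pi'_Z$ onto $\Pi_Z$. The claim follows because $\Pi_Z'\not\subset X_p$.

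{\bf Step 2:} \emph{The map to $M_2$.} Since $g$ is an isomorphism over $\B_{(1)}\setminus\H^2X$, the projection $\P(\E_2)\to\B_{(1)}$ lifts to $M_2$ on an open set that meets every $\Pi_Z$. The composite of this lift with $f$ is constant on $\Pi_Z$ for reduced $Z$, because on $\sn Z$ every cubic in $W_2$ is a multiple of the triangle. Evaluating it on local sections through the open set, we see that it comes from a morphism $\psi_2:\H^3X\to\P(W_2)$. Thus $1\times\psi_2$ maps all of $\P(\E_2)$ into $\B_{(1,2)}=M_2$.

By continuity, the family of planes $\sn Z\times\{\psi_2(Z)\}$ maps into $\B_{(0,2)}$. So a point $x\in\sn Z\setminus\Sec X$, viewed in $M_2\setminus E$, is the image of $(\varphi_1(x),Z)$. This proves (ii) and shows that the image is the proper transform of $\Sec^2X$.

{\bf Step 3:} \emph{$\psi_2$ is a closed embedding.} Let $a=\psi_2(Z)$ and $R=\psi_2^{-1}(a)$. By Step 2, the family parametrized by $R$ lies in $X\cap\Lambda_a$. If this scheme is $Z$, then $R$ is a reduced point. Otherwise Lemma~\ref{small} gives $R\subset\H^3(2p)$. This Hilbert scheme is the Grassmannian of tangent $2$-planes at $p$: in a family of quotients with basis $1,t_1,t_2$, a relation $t_3=\alpha+\beta t_1+\gamma t_2$ gives $\alpha=0$ on multiplying by $t_1$.

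Over the Grassmannian, the planes $\Pi'_Z\times\{\psi_2(Z)\}$ form a family in $F_p\subset\P^m\times\P(W_2)$. Over $R$ they lie in one fiber of $F_p\to\P(W_2)$, which is at most a plane by Proposition~\ref{graph}. Hence $\Pi_Z'$, the conic $\Pi'_Z\cap X_p$, and $Z$ itself are constant over $R$. Again $R$ is a reduced point. So $\psi_2$ and $1\times\psi_2$ are closed embeddings, and (i) follows.

{\bf Step 4:} \emph{The contracted curves.} Let $\gamma\subset M_2$ be an irreducible curve with $f(\gamma)=a$.

Suppose $\gamma\subset E$, and lift it to a curve in $E_1$. As $X\cap\Lambda_a$ is finite, the lift lies in some $F_p$, and hence in the proper transform of $\Sec X_p$. A general secant line of $X_p$ is the exceptional curve over $p$ in the proper transform of a plane $\sn{p,q,q'}$ with $q,q'\in X$. Therefore $h_1$ maps the proper transform of $\Sec X_p$ into $\P(\E_2)$.

Suppose $\gamma\not\subset E$. Then $\dim\Lambda_a>0$ and $\Lambda_a\not\subset\Sec X$, and it suffices to show that $\Lambda_a\subset\Sec^2X$. First, $\Lambda_a$ meets $X$. Indeed, by Lemma~\ref{linear} it contains a point $x_0\in\Sec X$, and $(x_0,a)\in\B_{(0,2)}$. If $x_0\notin X$, this point lifts to $E_2$, and the fiber of $h_1$ through the lift maps to a secant line inside $\Lambda_a$.

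Now fix $p\in X\cap\Lambda_a$ and let $x\in\Lambda_a\setminus\Sec X$. The line $\sn{p,x}$ meets $\Sec X$ twice at $p$ and in one further point $x'$. If $x'\ne p$, then $x\in\sn{p,x'}\subset\Sec^2X$. If $x'=p$, then every $Q_C$ vanishes at $x$, so $x$ lies on the cone over $X_p$ with vertex $T_pX$. This cone is the closure of the union of the spaces $\sn{T_pX,q}$, $q\in X$, so it too lies in $\Sec^2X$. This proves (iii).
\end{proof}

A trisecant line to $\Sec X$ either lies in $\Sec X$ or is contracted by $\varphi_2$. So Step 4 also shows that the equality of varieties $\Sec^2X=\Sec^1_3(\Sec X)$, assumed in \cite{V2}, is automatic.

\begin{prop}\label{nested}
The scheme $\D=\P(\F_1)\cap\P(\E_2)$ is $Z_{2,3}$.
\end{prop}

\begin{proof}
By Step 1, $\D$ is a closed subscheme of $\H^2X\times\H^3X$ containing $Z_{2,3}$. Let $Z$ be curvilinear and $a=\psi_2(Z)$. The fibers of $h_1$ over the fiber $\D_Z$ give a family of secant lines in $\Lambda_a$, and $X\cap\Lambda_a=Z$ by Lemma~\ref{small}. Hence $\D_Z=\H^2Z$. In particular $\D=Z_{2,3}$ over the locus of reduced $Z$, where $Z_{2,3}$ is \'etale. The rest of $\D$ has dimension at most $\max(3r-1,\,(3r-4)+2)<3r$.

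But $\P(\F_1)$ is smooth of codimension two in $M_2$, so $\D$ is cut out locally by two equations in the smooth $(3r+2)$-fold $\P(\E_2)$. It is therefore a local complete intersection of pure dimension $3r$. All its associated points lie over reduced schemes $Z$, and so $\D=Z_{2,3}$.
\end{proof}

To compare $\B_{(2)}$ with its normalization, consider the condition
\begin{equation}\label{star}\tag{$*$}
\text{the linear syzygies of $W_2$ generate its sheaf of syzygies on $\Sec X\setminus X$.}
\end{equation}

\begin{prop}\label{literal}
Let $y\in M_2\setminus\P(\E_2)$. If $y\notin E$, or if \eqref{star} holds, then the fiber of $f$ through $y$ is a reduced point.
\end{prop}

\begin{proof}
Put $a=f(y)$. If $y\notin E$, then $\Lambda_a$ is a point by Step 4, and we are done.

Assume \eqref{star}, and let $\Gamma\subset\wt M_2$ be the fiber over $a$. For $x\in\Lambda_a\cap\Sec X$ outside $X$, the functional $a$ kills all syzygies at $x$. It thus factors through the conormal space of $\Sec X$ at the smooth point $x$, and gives a point of $\Gamma$ over $x$. Points of $\Lambda_a\setminus\Sec X$ lift to $\Gamma$ by Lemma~\ref{linear}. Since $X\cap\Lambda_a$ is finite and $\Gamma\neq\emptyset$, the map $\Gamma\to\Lambda_a$ is onto. Its fibers are connected by Proposition~\ref{graph}, so $f^{-1}(a)$ is connected. By (iii), it is the set $\{y\}$.

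The positive dimensional fibers on $F_p$ map into $\P(\E_2)$, so the fibers of $\Gamma\to\Lambda_a$ are now reduced points. Hence $\Gamma\cong\Lambda_a$ is reduced, and $h_1$ maps it to the reduced point $y$. A nonzero tangent vector to $f^{-1}(a)$ would lift to $\Gamma$, so there is none.
\end{proof}

Theorem~\ref{center} and Proposition~\ref{flip} give the second flip $M_2\leftarrow\wt M_3\to M_3\supset\P(\F_2)$. The two new spaces are called $\B_{(1,2,3)}$ and $\B_{(2,3)}$ in \cite{V2}. Put $B_1=\B_{(1)}$, let $B_2$ be the normalization of $\B_{(2)}$, and write $\P(\F_0)=E\subset M_1$. We collect the results.

\begin{thm}\label{main}
Under Hypotheses~\ref{hyp} there are flips, for $i=1,2$,
$$\xymatrix@R=16pt@C=14pt{
 & \wt M_{i+1}\ar[dl]\ar[dr]^{h_i} & & & & E_{i+1}\ar[dl]\ar[dr] & \\
M_i\ar[dr]_{\wt\varphi_i^+} & & M_{i+1}\ar[dl]^{\wt\varphi_i^-} & & \P(\E_i)\ar[dr] & & \P(\F_i)\ar[dl]\\
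 & B_i & & & & \H^{i+1}X & }$$
where $\P(\E_i)$ is the proper transform of $\Sec^iX$, such that:
\begin{enumerate}
\item $M_1=\B_{(0,1)}$, $\wt M_2=\B_{(0,1,2)}$, $M_2=\B_{(1,2)}$, $\wt M_3$ and $M_3$ are smooth and projective.
\item $M_i\setminus\P(\E_i)\cong M_{i+1}\setminus\P(\F_i)$, and $\operatorname{Pic}M_1\cong\operatorname{Pic}M_2\cong\operatorname{Pic}M_3$.
\item $\E_i=(\wt\varphi_i^+)_*\O_{\P(\E_i)}(D_{i-1})$ and $\P(\F_i)=\P\big((\wt\varphi_i^-)_*\O_{\P(\F_i)}(D_{i+1})\big)$.
\item $h_i$ is the blow up along $\P(\F_i)$.
\item $\wt M_{i+1}\to M_i$ is the blow up along $\P(\E_i)$.
\item $\wt\varphi_i^-$ is induced by $D_i$, embeds $M_{i+1}\setminus\P(\F_i)$, and restricts to $\P(\F_i)\to\H^{i+1}X\subset B_i$.
\item $\wt\varphi_i^+$ is induced by $D_i$, embeds $M_i\setminus\P(\E_i)$, and restricts to $\P(\E_i)\to\H^{i+1}X\subset B_i$.
\item $\P(\F_{i-1})\cap\P(\E_i)\subset M_i$ is the smooth nested Hilbert scheme $Z_{i,i+1}$.
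\end{enumerate}
If \eqref{star} holds, all of this remains true with $\B_{(2)}\subset\P(W_2)$ in place of $B_2$.
\end{thm}

\begin{proof}
Parts (1)--(5) follow from Propositions~\ref{flip} and \ref{graph}, as all the centers have codimension at least two. Part (8) is Propositions~\ref{first} and \ref{nested}. Part (6) follows from (7) and Proposition~\ref{flip}, and (7) for $i=1$ was proved in Section~\ref{review}.

For $i=2$, the map $f$ is birational onto $\B_{(2)}$ by Proposition~\ref{literal}, and it lifts to $\wt\varphi_2^+:M_2\to B_2$. By (iii) and Zariski's Main Theorem, the lift is an open embedding off $\P(\E_2)$. On $\P(\E_2)$ it factors through a map $\H^3X\to B_2$, which is a closed embedding because $\psi_2$ is. The last assertion is Proposition~\ref{literal}.
\end{proof}

\section{Necessity of the Normalization}\label{example}

\begin{prop}
Let $X\subset\P^{12}$ be the rational normal curve. There is a space of cubics $W'$ such that $(\Sec X,W')$ satisfies $(K_3)$, but $M_2\to\P(W')$ identifies two points outside $\P(\E_2)$.
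\end{prop}

This curve satisfies all the other hypotheses of \cite[5.1 and 5.17]{V2}, so those statements fail for $W'$. The two points lie over the two ends of a secant line, a possibility missed in the third case of the proof of \cite[5.1]{V2}.

\begin{proof}
Let $V$ be the space of linear forms, with basis $x_0,\dots,x_{12}$ and dual basis $e_0,\dots,e_{12}$. The ideal $I$ of $\Sec X$ is generated by the maximal minors of the matrix with columns $(x_j,x_{j+1},x_{j+2})^t$, $0\le j\le10$, and has a linear Eagon--Northcott resolution \cite{E}. The minors $[J]$, for triples of columns $J$, form a basis of $W=I_3$.

Put $A=\{0,3,4\}$ and $B=\{6,7,10\}$. Let $a_1,a_2\in W^*$ extract the coefficients of $[A]$ and $[B]$. As $s\to0$, the arcs $e_0+se_5$ and $e_{12}+se_7$ tend to points $y_1,y_2\in M_2$ with images $a_1,a_2$ in $\P(W)$. For $j\notin A$ and $\alpha\in\{0,1,2\}$, repeating row $\alpha$ in the columns $A\cup\{j\}$ gives a linear syzygy. On it $a_1$ takes the value $\pm x_{j+\alpha}$ and $a_2$ vanishes. Each of $x_1,\dots,x_{12}$ occurs, so $\Lambda_{a_1}=\{e_0\}$. Symmetrically $\Lambda_{a_2}=\{e_{12}\}$. Neither contains a plane, so $y_1,y_2\notin\P(\E_2)$.

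Let $c=a_1-a_2$ and $W'=\ker c$. Then $a_1$ and $a_2$ have the same nonzero restriction $a$ to $W'$, so $W'$ identifies $y_1$ and $y_2$. By the syzygies just found, for each $x\in V$ there is a linear syzygy $x\otimes[A]-\theta(x)$ with $\theta(x)\in V\otimes W'$, and we take $\theta$ linear. So the ideal $I'=(W')$ has $I/I'=\C(-3)$, and $W'$ defines $\Sec X$. It remains to check $(K_3)$.

Let $K$ be the module of syzygies of $W'$ modulo the submodule generated by the linear ones. The exact sequence
$$\Tor_2(I,\C)\to\textstyle\bigwedge^2V\to\Tor_1(I',\C)\to\Tor_1(I,\C)$$
shows that $K$ is generated by the classes $\sigma_{s,t}$ of $x_s\theta(x_t)-x_t\theta(x_s)$. The first map applies $c$ to Koszul cycles in $\bigwedge^2V\otimes W$. For five columns $J$ and two rows $\alpha,\beta$, Laplace expansion gives the cycle
$$\sum_{i<j\text{ in }J}\pm(x_{i+\alpha}\wedge x_{j+\beta}+x_{i+\beta}\wedge x_{j+\alpha})\otimes[J\setminus\{i,j\}].$$
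Taking $J=A\cup\{i,j\}$ or $B\cup\{i,j\}$, we find
$$\sigma_{i+\alpha,j+\beta}+\sigma_{i+\beta,j+\alpha}=0\qquad\text{for }0\le i<j\le10,\ (i,j)\notin A\times B.$$
The relations with $\alpha=\beta$ kill all $\sigma_{s,t}$ with $s<t$, except for $(0,12)$, the pairs
$$(0,6),\ (0,7),\ (0,10),\ (0,11),\ (1,11),$$
and their images under the symmetry $x_j\mapsto x_{12-j}$. For the displayed pairs, the relation with $(\alpha,\beta)=(0,2)$ gives $\sigma_{s,t}=-\sigma_{s+2,t-2}=0$. So $K$ is generated by $\sigma=\sigma_{0,12}$. The identity $x_j\sigma_{0,12}=x_0\sigma_{j,12}+x_{12}\sigma_{0,j}$ shows that $x_1,\dots,x_{11}$ kill $\sigma$. Thus $K=\C[x_0,x_{12}]\sigma$.

Now apply $a$ to a syzygy and restrict the result to the line $\sn{e_0,e_{12}}$. A linear syzygy gives a linear form vanishing at both $e_0$ and $e_{12}$, hence zero. So we obtain a map $K\to\C[x_0,x_{12}]$. Evaluating $x\otimes[A]-\theta(x)$ at $(e_0,a_1)$ and $(e_{12},a_2)$ shows that $\theta(x_0)$ gives $x_0$ and $\theta(x_{12})$ gives $0$. Hence $\sigma\mapsto-x_0x_{12}$, and the map is injective. The Koszul relations map to zero, because the cubics vanish on this secant line. They are therefore zero in $K$, which is condition $(K_3)$.
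\end{proof}

\end{document}
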